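\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={5.5in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{algorithm}{Algorithm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\title{\bf The Reidemeister spectra of crystallographic groups by counting fixed points}
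\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dekimpe, Kaiser and Tertooy showed how to decide the \(R_\infty\)-property and compute the Reidemeister spectrum of a crystallographic group when the normaliser of its holonomy group in \(\GL_n(\ZZ)\) is finite. We give a short, self-contained proof: one average produces the automorphisms, and one count of fixed points on a torus produces their Reidemeister numbers. The same count yields all spectra up to dimension \(3\) without a computer.
\end{abstract}

\section{Introduction}
This paper concerns the Reidemeister numbers of automorphisms of crystallographic groups. These numbers count twisted conjugacy classes or, in the language of Nielsen theory, fixed point classes \cite{Jia83}. The values they take on a given group form its Reidemeister spectrum, and a group for which all of them are infinite has the \(R_\infty\)-property.

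Gon\c{c}alves and Wong \cite{GW10} studied this property for the plane groups, and Dekimpe and Penninckx \cite{DP11} settled it up to dimension \(3\). Dekimpe, Kaiser and Tertooy \cite{DKT19} then gave algorithms valid in every dimension. Their main result can be stated as follows.

\begin{theorem}[\cite{DKT19}]\label{thm:main}
Let \(\Gamma\) be an \(n\)-dimensional crystallographic group with holonomy group \(F\), and let \(N_F\) be the normaliser of \(F\) in \(\GL_n(\ZZ)\).
\begin{enumerate}
\item The Reidemeister number of a given automorphism is computable. For each \(D\in N_F\), the set \(\{R(\varphi)\mid \varphi\in\Aut(\Gamma),\ \varphi|_{\ZZ^n}=D\}\) is finite and computable.
\item If \(N_F\) is finite, then \(\Spec_R(\Gamma)\) is finite and computable. In particular, one can decide whether \(\Gamma\) has the \(R_\infty\)-property.
\end{enumerate}
\end{theorem}

As in \cite{DKT19}, the input consists of rational affine generators of \(\Gamma\) and generators of \(N_F\). By combining computer runs with separate arguments for the groups with infinite \(N_F\), the same authors obtained a classification.

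\begin{theorem}[\cite{DP11,DKT19}]\label{thm:low}
Exactly sixteen crystallographic groups of dimension at most \(3\) lack the \(R_\infty\)-property. These groups and their spectra are listed in Table~\ref{tbl}.
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{DKT19} quotes the second Bieberbach theorem and a finiteness criterion from \cite{DP11}. It then uses a Smith normal form to lift \(D\) to an automorphism, a second such argument to find the other lifts, and a pairwise test for twisted conjugacy. We replace all five ingredients by Proposition~\ref{prop:average} and Theorem~\ref{thm:count}, whose proofs use only linear algebra and Burnside's orbit-counting lemma. For Theorem~\ref{thm:low}, a single lemma replaces the computer search, and the two long calculations of \cite[Section 5.2]{DKT19} become counts of \(2\)-torsion points and of circles in a torus.

The ideas behind the two steps have a history. Averaging over \(F\) is the usual way to prove the second Bieberbach theorem \cite{Cha86}; we choose the origin so that it also bounds the denominators. The work closest to Theorem~\ref{thm:count} is a formula of Tertooy for virtually polycyclic groups \cite[Theorem 3.3]{Ter26}, which is also proved by counting orbits of a finite quotient. Our formula is a geometric regrouping of its crystallographic case, and we do not claim the orbit count as new. Working on a torus spares us the conjugacy classes of torsion elements, the centralisers and the conjugating elements needed there. The sum we obtain has the shape of the orbifold Euler characteristic \cite{HH90}. An algorithm for Reidemeister numbers in polycyclic-by-finite groups is given in \cite{DT21}. None of these results is assumed below.

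Sections 2 and 3 fix the notation and describe the automorphisms. In section 4 we prove Theorem~\ref{thm:main}, and observe that the \(R_\infty\)-property remains decidable when \(N_F\) is infinite. Section 5 contains the proof of Theorem~\ref{thm:low}, and the last section collects the spectra.

\section{Reidemeister numbers}
\begin{definition}
Let \(\varphi\) be an automorphism of a group \(\Gamma\). Its \emph{Reidemeister number} \(R(\varphi)\) is the number of orbits of the action \(\delta\cdot\gamma=\delta\gamma\varphi(\delta)^{-1}\) of \(\Gamma\) on itself. The \emph{Reidemeister spectrum} of \(\Gamma\) is \(\Spec_R(\Gamma)=\{R(\varphi)\mid\varphi\in\Aut(\Gamma)\}\), and the \emph{\(R_\infty\)-property} means that this set is \(\{\infty\}\).
\end{definition}

We write \(\NN=\{1,2,\dots\}\). If an element \(f\) of a larger group normalises \(\Gamma\), then \(\xi_f\) denotes the automorphism \(\gamma\mapsto f\gamma f^{-1}\). The following point of view is classical in fixed point theory \cite{Jia83}.

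\begin{lemma}\label{lem:coset}
\(R(\xi_f)\) is the number of orbits of \(\Gamma\) acting by conjugation on the coset \(\Gamma f\). In particular, it depends only on this coset.
\end{lemma}
\begin{proof}
We have \(\delta(\gamma f)\delta^{-1}=\bigl(\delta\gamma\,\xi_f(\delta)^{-1}\bigr)f\).
\end{proof}

\section{Crystallographic groups and their automorphisms}
Let \((a,A)\) denote the affine map \(x\mapsto a+Ax\) of \(\RR^n\), where \(n\geq1\), and identify a vector \(z\) with the translation \((z,I)\). We take crystallographic groups in their standard form \cite{Cha86}. Thus \(\Gamma\) is a group of affine maps whose translation subgroup is \(\ZZ^n\) and whose linear parts form a finite group \(F\subseteq\GL_n(\ZZ)\), the \emph{holonomy group}. Put \(q=|F|\). We will use the identities
\begin{equation}\label{eq:conj}
(a,A)\,z\,(a,A)^{-1}=Az,\qquad z\,(a,A)\,z^{-1}=(a+(I-A)z,A).
\end{equation}

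Fix a rational point \(p\). For a transversal \(S\) of \(\ZZ^n\) in \(\Gamma\), consider the centroid
\[
m(S)=\frac1q\sum_{s\in S}s(p).
\]
Choose one transversal \(S\) and move the origin to \(m(S)\). This changes neither translations nor linear parts. Any other transversal \(S'\) arises by composing the elements of \(S\) with integer translations, so
\begin{equation}\label{eq:centroid}
m(S)=0,\qquad m(S')\in\tfrac1q\ZZ^n.
\end{equation}

\begin{proposition}\label{prop:average}
With this origin, every \(\varphi\in\Aut(\Gamma)\) equals \(\xi_{(d,D)}\), where
\[
D=\varphi|_{\ZZ^n}\in N_F,\qquad d=m(\varphi(S))\in\tfrac1q\ZZ^n.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:conj}, the translations are exactly the elements of \(\Gamma\) with finitely many conjugates. Hence \(\varphi\) restricts to some \(D\in\GL_n(\ZZ)\), and \(\varphi(S)\) is a transversal. Applying \(\varphi\) to the first identity in \eqref{eq:conj} shows that \(\varphi(a,A)\) has linear part \(DAD^{-1}\), so \(D\in N_F\).

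Let \(h\) be the affine map with linear part \(D\) that fixes \(p\), and put \(h_\gamma=\varphi(\gamma)h\gamma^{-1}\) for \(\gamma\in\Gamma\). Since \(h_z=h\) for \(z\in\ZZ^n\), the map \(h_\gamma\) depends only on the coset \(\gamma\ZZ^n\). Affine maps preserve averages, so the pointwise average \(f=\frac1q\sum_{s\in S}h_s\) satisfies
\[
\varphi(\gamma)f\gamma^{-1}=\frac1q\sum_{s\in S}h_{\gamma s}=f\qquad(\gamma\in\Gamma).
\]
Now \(h_s\) has linear part \(D\) and sends \(s(p)\) to \(\varphi(s)(p)\). Therefore
\[
f(x)=\frac1q\sum_{s\in S}\bigl(\varphi(s)(p)+D(x-s(p))\bigr)=m(\varphi(S))+Dx.
\]
Thus \(f=(d,D)\) is invertible and \(\varphi=\xi_f\), while \(d\in\frac1q\ZZ^n\) by \eqref{eq:centroid}.
\end{proof}

In particular, whichever origin is used, every automorphism is conjugation by an affine map.

\section{The \(R_\infty\)-property and the Reidemeister spectrum}
The finite group \(G=\Gamma/\ZZ^n\cong F\) acts by affine maps on the torus \(T=\RR^n/\ZZ^n\). An affine map \(f=(d,D)\) normalising \(\Gamma\) induces a map \(\bar f\) of \(T\) normalising \(G\). The elements of \(G\bar f\) are determined by their linear parts, which run through \(FD\). Consequently, \(c\in G\) commutes with \(g\in G\bar f\) exactly when their linear parts commute.

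We write \(\Fix\) for fixed point sets in \(T\). If \(g\) is induced by \((b,E)\) and \(I-E\) is invertible, then
\begin{equation}\label{eq:fix}
\Fix(g)=\bigl((I-E)^{-1}(b+\ZZ^n)\bigr)/\ZZ^n,\qquad |\Fix(g)|=|\det(I-E)|.
\end{equation}

\begin{definition}
A matrix \(D\in N_F\) is \emph{admissible} if no element of \(FD\) has eigenvalue \(1\).
\end{definition}

The next theorem includes the finiteness criterion of \cite{DP11}.

\begin{theorem}\label{thm:count}
Let \(f=(d,D)\) normalise \(\Gamma\). If \(D\) is not admissible, then \(R(\xi_f)=\infty\). If \(D\) is admissible, then
\begin{equation}\label{eq:count}
R(\xi_f)=\frac1q\sum_{\substack{c\in G,\ g\in G\bar f\\ cg=gc}}|\Fix(c)\cap\Fix(g)|<\infty.
\end{equation}
\end{theorem}
\begin{proof}
We count conjugation orbits in \(\Gamma f\), as in Lemma~\ref{lem:coset}. If \(E\in FD\) has eigenvalue \(1\), then \((I-E)\ZZ^n\) has infinite index in \(\ZZ^n\). By \eqref{eq:conj}, the elements of \(\Gamma f\) with linear part \(E\) then form infinitely many \(\ZZ^n\)-orbits. A \(\Gamma\)-orbit contains at most \(q\) of these, so \(R(\xi_f)=\infty\).

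Let \(D\) be admissible. Every \(u\in\Gamma f\) has a unique fixed point \(x_u\in\RR^n\), and is determined by \(x_u\) and its linear part. Moreover, \(x_{\gamma u\gamma^{-1}}=\gamma(x_u)\). Reducing the pair \((u,x_u)\) modulo \(\ZZ^n\) therefore gives an equivariant map from \(\Gamma f\) to the finite set
\[
X=\{(g,x)\mid g\in G\bar f,\ x\in\Fix(g)\},\qquad c\cdot(g,x)=(cgc^{-1},c(x)).
\]
This map is onto: if \(u(x)=x+z\) with \(z\in\ZZ^n\), then \((-z,I)u\) fixes \(x\). Two elements have the same image precisely when their linear parts agree and their fixed points differ by an integer vector, that is, when they are conjugate under \(\ZZ^n\). So \(R(\xi_f)\) is the number of \(G\)-orbits in \(X\). By Burnside's lemma this is the average, over \(c\in G\), of the number of pairs fixed by \(c\), which is \eqref{eq:count}.
\end{proof}

The identity matrix is not admissible, so \(\infty\) belongs to every spectrum. If \(\Gamma\) is torsion-free, then \(G\) acts freely on \(T\), and \eqref{eq:count} becomes the familiar averaging formula \(\frac1q\sum_{A\in F}|\det(I-AD)|\).

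\begin{algorithm}\label{alg}
The input is \(\Gamma\) and a matrix \(D\in N_F\).
\medskip

\noindent\textbf{Step 1.} Choose a transversal \(S\) and move the origin to \(m(S)\).
\medskip

\noindent\textbf{Step 2.} Among the maps \(f=(d,D)\) with \(d\in\{0,\frac1q,\dots,\frac{q-1}q\}^n\), keep those for which \(fSf^{-1}\subseteq\Gamma\).
\medskip

\noindent\textbf{Step 3.} For each map kept, output \eqref{eq:count} if \(D\) is admissible, and \(\infty\) otherwise.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a map \(f\) kept in Step 2, the subgroup \(f\Gamma f^{-1}\) of \(\Gamma\) contains \(\ZZ^n\) and maps onto \(F\), so \(f\) normalises \(\Gamma\). Conversely, by Proposition~\ref{prop:average}, an automorphism restricting to \(D\) is \(\xi_{(d,D)}\) for an explicit \(d\in\frac1q\ZZ^n\). By Lemma~\ref{lem:coset}, reducing \(d\) modulo \(\ZZ^n\) preserves the Reidemeister number. The sum \eqref{eq:count} is evaluated by testing the finitely many rational points in \eqref{eq:fix}. This proves the first part. The second follows by running Algorithm~\ref{alg} for every \(D\in N_F\).
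\end{proof}

When \(N_F\) is infinite, the \(R_\infty\)-property is treated in \cite{DKT19} one group at a time, by trying short words in the generators of \(N_F\) or by looking for a suitable quotient. The following supplement shows that a bounded search through words always suffices. It is not used elsewhere in this paper. The chain of subspaces in its proof is a standard device from the theory of weighted automata \cite{Sch61}.

\begin{proposition}\label{prop:decide}
Given \(\Gamma\) and finitely many generators of \(N_F\), one can decide whether \(\Gamma\) has the \(R_\infty\)-property, even if \(N_F\) is infinite.
\end{proposition}
\begin{proof}
Let \(H\subseteq N_F\) be the group of restrictions of automorphisms to \(\ZZ^n\). Step 2 decides membership of \(H\). With the origin of Step 1, we have \(\gamma(0)=m(\gamma S)\in\frac1q\ZZ^n\) for all \(\gamma\in\Gamma\). Hence \((0,D)\) normalises \(\Gamma\) whenever \(D\in N_F\) centralises \(F\) and \(D\equiv I\pmod q\). So \(H\) has finite index in \(N_F\), and Schreier's method computes a finite generating set \(\Sigma=\Sigma^{-1}\) of \(H\).

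By Theorem~\ref{thm:count}, we must decide whether the polynomial \(P(Y)=\prod_{A\in F}\det(I-AY)\) vanishes on \(H\). Let \(W_k\) be the \(\QQ\)-span of the polynomials \(P(Yw)\), for words \(w\) of length at most \(k\) in \(\Sigma\). Their degrees are at most \(nq\), so we can compute a \(k\) with \(W_k=W_{k+1}\). Then \(W_k\) is stable under the substitutions \(Y\mapsto YD\) with \(D\in\Sigma\), and so contains \(P(Yw)\) for all \(w\in H\). Setting \(Y=I\), we see that \(P\) vanishes on \(H\) if and only if it vanishes on the words of length at most \(k\).
\end{proof}

\section{Reidemeister spectra in low dimensions}
To prove Theorem~\ref{thm:low}, we first find the holonomy groups that have an admissible matrix, and then evaluate \eqref{eq:count} for each of them. From the International Tables \cite{Aro16} we use only the names of the groups and the lists of groups with these few holonomy groups, recalled where they are needed. Formula \eqref{eq:count} is independent of coordinates, so we may replace \(\ZZ^n\) by another lattice \(L\), and \(T\) by \(\RR^n/L\). Most cases need only the following form of it.

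\begin{corollary}\label{cor:prime}
Let \(G=\langle c\rangle\) have prime order \(q\), and let \(f=(d,D)\) normalise \(\Gamma\). If \(D\) is admissible and centralises \(F\), then
\[
R(\xi_f)=\frac1q\sum_{A\in F}|\det(I-AD)|+(q-1)\,|\Fix(c)\cap\Fix(\bar f)|.
\]
\end{corollary}
\begin{proof}
All pairs \((c^i,c^j\bar f)\) commute. Those with \(c^i=1\) give the first term, by \eqref{eq:fix}. Each of the other \(q(q-1)\) pairs has common fixed point set \(\Fix(c)\cap\Fix(\bar f)\).
\end{proof}

\subsection{The possible holonomy groups}
Fix an \(F\)-invariant inner product. A \emph{half-turn} is a rotation of order \(2\) in \(\RR^3\).

\begin{lemma}\label{lem:holonomy}
Let \(n\leq3\) and \(F\not\subseteq\{\pm I\}\), and let \(D\) be admissible. Then one of the following holds.
\begin{enumerate}
\item[(a)] \(F\) is generated by a rotation of order \(3\), and \(-I\in FD\).
\item[(b)] \(n=3\), and \(F\) consists of \(I\) and the half-turns about three perpendicular axes. Every element of \(FD\) permutes these axes cyclically and has characteristic polynomial \(x^3+1\).
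\item[(c)] \(n=3\), and \(F\) is generated by a half-turn.
\end{enumerate}
\end{lemma}
\begin{proof}
A real matrix of finite order without eigenvalue \(1\) has determinant \((-1)^n\), since its eigenvalues other than \(-1\) form conjugate pairs of modulus \(1\). Applied to the elements of \(FD\), this gives
\begin{equation}\label{eq:det}
N_F\text{ finite}\implies \det D=(-1)^n\text{ and }F\subseteq\SL_n(\ZZ).
\end{equation}

Let \(n=2\). Then \(F\) contains a reflection or a rotation of order at least \(3\). An element of \(\GL_2(\ZZ)\) commuting with it is an isometry: it acts by \(\pm1\) on both eigenlines in the first case, and is a similarity of determinant \(1\) in the second. So the centraliser of \(F\) in \(\GL_2(\ZZ)\) is finite, and hence so is \(N_F\). By \eqref{eq:det}, \(\langle F,D\rangle\) is a finite subgroup of \(\SL_2(\ZZ)\), and is therefore cyclic of order \(1\), \(2\), \(3\), \(4\) or \(6\). Its subgroup \(F\) has order at least \(3\), and is proper because \(I\notin FD\). The two orders must be \(6\) and \(3\), which gives (a).

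Let \(n=3\). The non-trivial rotation group \(F^+=\{\det(A)A\mid A\in F\}\) is normalised by \(N_F\). It consists of integer matrices, so it has no element of order \(5\) and is cyclic, dihedral, tetrahedral or octahedral. There are two cases.

Suppose first that \(F^+\) is cyclic, or dihedral of order greater than \(4\). Its rotations of maximal order share one axis, spanned by a primitive vector \(v\in\ZZ^3\), and every element of \(N_F\) sends \(v\) to \(\pm v\). Admissibility forces \(Dv=-v\) and \(Av=v\) for all \(A\in F\). Thus \(F\) acts faithfully on \(v^\perp\), hence on \(\ZZ^3/\ZZ v\cong\ZZ^2\), and \(D\) induces an admissible matrix on this quotient. If \(F\) acts there as \(\{\pm I\}\), we have (c). Otherwise the case \(n=2\) shows that \(|F|=3\) and that some \(E\in FD\) acts as \(-I\) on the quotient. This \(E\) reverses \(v\) and preserves \(v^\perp\), the only \(F\)-invariant plane. So \(E=-I\), and we have (a).

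In the remaining case, \(F^+\) is a Klein four-group, \(A_4\) or \(S_4\). It has a unique normal Klein four-subgroup \(V\), whose three axes are permuted by \(N_F\). In a basis of \(\RR^3\) consisting of primitive lattice vectors on these axes, the elements of \(N_F\) are signed permutation matrices. So \(N_F\) is finite, and \(F=F^+\) by \eqref{eq:det}. No \(E\in FD\) preserves one of the axes, for some \(A\in V\) reverses that axis, and then \(E\) or \(AE\) would have eigenvalue \(1\). Hence every \(E\in FD\) induces a \(3\)-cycle. Its characteristic polynomial is \(x^3\pm1\), and admissibility selects the plus sign. If \(F\) were \(A_4\) or \(S_4\), it would induce both \(3\)-cycles, and some element of \(FD\) would preserve the axes. So \(F=V\), and we have (b).
\end{proof}

\subsection{Groups with finite \(N_F\)}
In dimension \(1\), an admissible matrix exists only when \(F\) is trivial. It is \(D=-1\), and \(\Spec_R(\ZZ)=\{2,\infty\}\). We turn to cases (a) and (b). Recall that \(\Gamma\) is \emph{symmorphic} if it equals \(\ZZ^n\rtimes F\) for some choice of origin, or equivalently if \(G\) fixes a point of \(T\). The symmorphic groups in case (a) are \(p3\), \(P3\) and \(R3\).

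\begin{proposition}\label{prop:three}
Let \(n\in\{2,3\}\), and let \(F\) be generated by a rotation \(A\) of order \(3\). Then \(\Spec_R(\Gamma)=\{2^n,\infty\}\) if \(\Gamma\) is symmorphic, and \(\Spec_R(\Gamma)=\{\infty\}\) otherwise.
\end{proposition}
\begin{proof}
Suppose that \(R(\xi_f)<\infty\). By Lemmas~\ref{lem:coset} and~\ref{lem:holonomy}, we may assume that \(f\) has linear part \(-I\). Let \(c\in G\) have linear part \(A\). The maps \(c\) and \(\bar f\) commute and have orders \(3\) and \(2\), so both are powers of \(c\bar f\). Hence
\[
|\Fix(c)\cap\Fix(\bar f)|=|\Fix(c\bar f)|=|\det(I+A)|=2^{n-2}.
\]
In particular \(\Gamma\) is symmorphic, and Corollary~\ref{cor:prime} gives
\[
R(\xi_f)=\tfrac13(2^n+2\cdot2^{n-2})+2\cdot2^{n-2}=2^n.
\]
Conversely, \((0,-I)\) normalises \(\ZZ^n\rtimes F\), and \(-I\) is admissible.
\end{proof}

\begin{proposition}\label{prop:klein}
Let \(F\) be the group in Lemma~\ref{lem:holonomy}(b). Then \(\Spec_R(\Gamma)=\{2,\infty\}\) for \(P222\), \(P2_12_12_1\), \(F222\), \(I222\) and \(I2_12_12_1\), and \(\Spec_R(\Gamma)=\{\infty\}\) otherwise.
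\end{proposition}
\begin{proof}
Let \(D\) be admissible. By Lemma~\ref{lem:holonomy}, every \(E\in FD\) has \(\det(I-E)=2\) and commutes with none of the half-turns. So the only possible finite value of \eqref{eq:count} is \(\frac14\cdot4\cdot2=2\).

Nine groups have this holonomy group, namely numbers 16--24 in \cite{Aro16}. In \(P222_1\) and \(P2_12_12\), some but not all of the half-turns lift to involutions. In \(C222\) and \(C222_1\), the primitive lattice vectors \(v_1,v_2,v_3\) on the axes satisfy \(\frac12(v_i+v_j)\in L\) for exactly one pair \(i<j\). Hence no automorphism of these four groups permutes the axes cyclically.

Let \(A_i\) be the half-turn about the standard basis vector \(e_i\), with indices modulo \(3\). Each of the other five groups is generated by a primitive, face-centred or body-centred cubic lattice, together with either the three maps \((0,A_i)\) or the three maps \((\frac12(e_i+e_{i+1}),A_i)\). It is therefore normalised by \((0,D)\), where \(De_i=-e_{i+1}\). Every element of \(FD\) has cube \(-I\), so \(D\) is admissible.
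\end{proof}

\subsection{Groups with infinite \(N_F\)}
There remain the groups with \(F\subseteq\{\pm I\}\), which we treat in every dimension \(n\geq2\), and case (c). Let \(\chi_D\) be the characteristic polynomial of \(D\). Using companion matrices, we can take \(\chi_D\) to be any monic integer polynomial of degree \(n\) with constant term \(\pm1\).

For \(\Gamma=\ZZ^n\), formula \eqref{eq:count} gives \(|\chi_D(1)|\). The polynomials \(x^n+mx-1\) with \(m\in\NN\) then give the known spectrum \(\NN\cup\{\infty\}\) \cite{Rom11}.

For the other groups, put \(\mu(D)=\frac12\bigl(|\chi_D(1)|+|\chi_D(-1)|\bigr)\). If \(D\in\GL_2(\ZZ)\), then \(\chi_D(\pm1)=1+\det D\mp\tr D\), so
\begin{equation}\label{eq:mu}
\mu(D)=\max\{|\tr D|,\,1+\det D\},\qquad \chi_D(1)\equiv\tr D\pmod 2.
\end{equation}
In particular, \(\mu(D)\) is then an integer, and it is even whenever \(\chi_D(1)\) is even.

An affine map with linear part \(-I\) has a fixed point, so the following is the only group with \(F=\{\pm I\}\).

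\begin{proposition}\label{prop:minus}
Let \(\Gamma=\langle\ZZ^n,(0,-I)\rangle\). Then \(\Spec_R(\Gamma)\) is \(2\NN\cup\{3,\infty\}\) for \(n=2\), and \((\NN\setminus\{1\})\cup\{\infty\}\) for \(n\geq3\).
\end{proposition}
\begin{proof}
The map \(f=(d,D)\) normalises \(\Gamma\) exactly when \(D\in\GL_n(\ZZ)\) and \(2d\in\ZZ^n\). The generator of \(G\) has fixed point set \(\frac12\ZZ^n/\ZZ^n\cong\mathbb F_2^n\). For admissible \(D\), Corollary~\ref{cor:prime} thus gives
\begin{equation}\label{eq:minus}
R(\xi_f)=\mu(D)+k,
\end{equation}
where \(k\) is the number of fixed points of \(y\mapsto 2d+Dy\) on \(\mathbb F_2^n\). By linear algebra over \(\mathbb F_2\), we have \(k=1\) if \(\chi_D(1)\) is odd, and \(k\) is even otherwise.

Let \(n=2\), and use \eqref{eq:mu}. If \(\tr D\) is even, both terms of \eqref{eq:minus} are even. If it is odd, then \(R(\xi_f)\) is \(|\tr D|+1\) or \(3\). The polynomials \(x^2-(2m-1)x-1\) and \(x^2+x+1\) give the values \(2m\) and \(3\).

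Let \(n\geq3\). Conjugation by \(\Gamma\) preserves the linear parts \(D\) and \(-D\), so \(R(\xi_f)\geq2\). Following \cite{DKT19}, take \(\chi_D=x^{n-2}(x+1)(x-m)-1\) with \(m\in\NN\). Then \(\chi_D(1)=1-2m\) and \(\chi_D(-1)=-1\), so \(R(\xi_f)=m+1\).
\end{proof}

Finally, let \(A=\diag(-1,-1,1)\). The groups in case (c) are numbers 3--5 in \cite{Aro16}:
\[
P2=\langle\ZZ^3,(0,A)\rangle,\quad
P2_1=\langle\ZZ^3,(\tfrac12e_3,A)\rangle,\quad
C2=\langle\ZZ^3,\tfrac12(e_1+e_3),(0,A)\rangle.
\]
The lattice \(L\) is \(\ZZ^3\) for the first two, and \(\ZZ^3+\ZZ\cdot\frac12(e_1+e_3)\) for the third.

\begin{proposition}\label{prop:half}
The spectra of \(P2\), \(P2_1\) and \(C2\) are \(4\NN\cup\{6,\infty\}\), \(2\NN\cup\{\infty\}\) and \(4\NN\cup\{\infty\}\), respectively.
\end{proposition}
\begin{proof}
Let \(f=(d,D)\) normalise \(\Gamma\). Then \(D\) commutes with \(A\), so it preserves \(\ZZ^2\times0\) and \(0\times\ZZ\), the intersections of \(L\) with the eigenspaces of \(A\). It is admissible exactly when \(D=\diag(B,-1)\), where \(B\in\GL_2(\ZZ)\) has neither \(1\) nor \(-1\) as an eigenvalue. Assume this, and write \(G=\langle c\rangle\).

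For \(P2_1\), the set \(\Fix(c)\) is empty. For the other two groups it is the image of \(\frac12\ZZ^2\times\RR\) in \(T\), a disjoint union of circles. The map \(\bar f\) permutes these circles. As \(De_3=-e_3\), it acts as a reflection, with two fixed points, on each circle that it preserves. If it preserves \(k\) circles, Corollary~\ref{cor:prime} gives
\[
R(\xi_f)=2\bigl(\mu(B)+k\bigr).
\]

\emph{The group \(P2\).} Every \(B\) is allowed, and \(d=(d',d_3)\) is subject only to \(2d'\in\ZZ^2\). The circles are indexed by \(\frac12\ZZ^2/\ZZ^2\) and permuted by \((d',B)\). The values are therefore twice those of \eqref{eq:minus} with \(n=2\).

\emph{The group \(P2_1\).} Here \(k=0\), and \((0,D)\) normalises \(\Gamma\) for every \(B\). The choice \(\chi_B=x^2-mx-1\) gives \(\mu(B)=m\) for each \(m\in\NN\).

\emph{The group \(C2\).} There are two circles, through \(0\) and through \(\frac12e_2\), so \(k\in\{0,2\}\). The matrix \(D\) preserves \(L\) exactly when \(Be_1\equiv e_1\pmod2\). Then \(\chi_B(1)\) is even, so \(\mu(B)\) is even and \(R(\xi_f)\in4\NN\). For \(m\in\NN\), take
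\[
B=\begin{pmatrix}1&1\\2m&2m-1\end{pmatrix},\qquad d=\tfrac12e_2.
\]
Since \(f(0,A)f^{-1}=(e_2,A)\), this \(f\) normalises \(\Gamma\). It exchanges the two circles and \(\chi_B=x^2-2mx-1\), so \(R(\xi_f)=4m\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
By Proposition~\ref{prop:average}, Theorem~\ref{thm:count} and Lemma~\ref{lem:holonomy}, a group of dimension at most \(3\) without the \(R_\infty\)-property has \(F\subseteq\{\pm I\}\) or falls under (a), (b) or (c). Dimension \(1\) and the groups \(\ZZ^n\) were treated directly, and Propositions~\ref{prop:three}--\ref{prop:half} cover the rest.
\end{proof}

\section{Conclusion}
Algorithm~\ref{alg} performs the tasks of all three algorithms in \cite{DKT19}, and the formula behind it gives Table~\ref{tbl} by hand.

The paper \cite{DKT19} also reports computer runs in dimensions \(4\) to \(6\), supplemented in dimension \(4\) by arguments for individual groups. We have not repeated these runs or rederived the tables for those dimensions. Algorithm~\ref{alg} applies to all of their entries with finite \(N_F\), and Proposition~\ref{prop:decide} to the \(R_\infty\)-property of the others. Our simplification concerns the proofs, and we make no claim about running time. In an implementation, one would solve Step 2 as a system of linear congruences modulo \(q\) for the vector \(qd\).

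\begin{table}[ht]
\centering
\begin{tabular}{c|l|l|l}
dim & group & number in \cite{Aro16} & \(\Spec_R(\Gamma)\setminus\{\infty\}\)\\
\hline\hline
1 & \(\ZZ\) & 1 & \(\{2\}\)\\
\hline
2 & \(p1=\ZZ^2\) & 1 & \(\NN\)\\
2 & \(p2=\ZZ^2\rtimes\{\pm I\}\) & 2 & \(2\NN\cup\{3\}\)\\
2 & \(p3\) & 13 & \(\{4\}\)\\
\hline
3 & \(P1=\ZZ^3\) & 1 & \(\NN\)\\
3 & \(P\bar1=\ZZ^3\rtimes\{\pm I\}\) & 2 & \(\NN\setminus\{1\}\)\\
3 & \(P2\) & 3 & \(4\NN\cup\{6\}\)\\
3 & \(P2_1\) & 4 & \(2\NN\)\\
3 & \(C2\) & 5 & \(4\NN\)\\
3 & \(P222\), \(F222\), \(I222\) & 16, 22, 23 & \(\{2\}\)\\
3 & \(P2_12_12_1\), \(I2_12_12_1\) & 19, 24 & \(\{2\}\)\\
3 & \(P3\), \(R3\) & 143, 146 & \(\{8\}\)
\end{tabular}
\caption{The sixteen groups of Theorem~\ref{thm:low} and their finite Reidemeister numbers}
\label{tbl}
\end{table}

\end{document}
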